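\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\step}[1]{\medbreak\noindent\textsc{#1}\par\noindent}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{probB}{Problem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Stable kinks of the Swift-Hohenberg equation]{On the sharp threshold for stable kinks of the Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The existence of kinks of $w''''+\beta w''+w^3-w=0$ has been an open problem beyond the range, roughly $\beta<0.92$, in which the action is bounded from below. We prove that there is a threshold $\beta^*\in(2,\sqrt8)$ such that stable kinks exist for every $0<\beta<\beta^*$ and for no $\beta>\beta^*$. We also prove that there are no kinks at all when $\beta$ is close to $\sqrt8$, so that existence fails in part of the saddle-focus range.
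\end{abstract}
\maketitle

\section{Introduction}

This work is devoted to the equation
\begin{equation}\label{sh}
w''''(s)+\beta w''(s)+w(s)^3-w(s)=0,\quad s\in\R,
\end{equation}
with $\beta>0$. Its solutions are the steady states of the Swift-Hohenberg equation $W_t=-W_{ssss}-\beta W_{ss}+W-W^3$, which has two uniform phases $\pm1$. A \emph{kink} is a solution of \eqref{sh} such that $w(s)\to\pm1$ as $s\to\pm\infty$, that is, a stationary wall between the two phases. A bounded solution is called \emph{stable} if
\[
\int_\R\big(\phi''^2-\beta\phi'^2+(3w^2-1)\phi^2\big)\,ds\ge0\quad\forall\,\phi\in H^2(\R),
\]
which means that the linearized flow has no unstable spectrum. For $0<\beta<\sqrt8$ the phases $\pm1$ are stable, and they are saddle-foci of \eqref{sh}. For $\beta>\sqrt8$ they are unstable, and they are centers. General references are \cite{PT,BS}.

Our starting point is the paper \cite{FS} by Ferreira Jr and Moreira dos Santos. For $w''''+kw''+f(w)=0$, with $k>0$ and $f$ in a class of increasing superlinear functions, they found the threshold that separates the finite space blow up of all nontrivial solutions from the existence of periodic ones. The double well equation \eqref{sh} lies outside their hypotheses. It has entire solutions for every $\beta$, and the basic question is whether one of them joins the two phases.

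For $\beta\le0$, the extended Fisher-Kolmogorov case, the action
\[
J_\beta(w)=\int_\R\Big(\frac12w''^2-\frac\beta2w'^2+\frac14(w^2-1)^2\Big)ds
\]
has a nonnegative integrand and there is a rich theory of kinks \cite{PT,KV,KKV}. Minimization still works for small positive $\beta$; see \cite{SvdB,BSTT,B} and also \cite{BS,Mos}.

\begin{thmA}
Let $\beta_0$ be the supremum of the $\beta$ for which $J_\beta$ is bounded from below on the functions that join $-1$ to $1$. Then $\beta_0>0$, and for $0\le\beta<\beta_0$ there is a kink that minimizes $J_\beta$.
\end{thmA}

Numerically $\beta_0\approx0.92$. Inserting long pieces of $A\cos(\sqrt{\beta/2}\,s)$ shows that $\beta_0<0.95$. Beyond $\beta_0$, Smets and van den Berg \cite{SvdB} obtained \emph{homoclinic} solutions for almost every $\beta<\sqrt8$ by a mountain pass argument. For kinks there is numerical evidence \cite{vdB}, but as far as we know the following question has remained open; cf. \cite{BS,SW}.

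\begin{probB}
Does \eqref{sh} have kinks for $\beta_0<\beta<\sqrt8$?
\end{probB}

The difficulty is that periodic patterns have negative action in this range, so that $\inf J_\beta=-\infty$, and that the equation has no maximum principle. We show that the answer is positive well beyond $\beta_0$ and negative near $\sqrt8$, and that for stable kinks there is a single threshold. Our main result is the following.

\begin{theorem}\label{main}
There exists $\beta^*$, with $2<\beta^*<\sqrt8$, such that:
\begin{enumerate}[i)]
\item If $0<\beta<\beta^*$, then \eqref{sh} has a stable kink. It can be chosen odd and with exactly one zero.
\item If $\beta>\beta^*$, then \eqref{sh} has no stable kink.
\end{enumerate}
\end{theorem}

Below the threshold, walls can be placed one after another almost at will.

\begin{theorem}\label{multi}
Let $0<\beta<\beta^*$. There is $n_0$ with the following property. For every finite or bi-infinite sequence $(n_i)$ of odd integers $n_i\ge n_0$, equation \eqref{sh} has a bounded stable solution with exactly $n_i$ critical points between its $i$-th and $(i+1)$-th zeros. If the sequence has $N<\infty$ terms, the solution has $N+1$ zeros and tends to $-1$ at $-\infty$ and to $(-1)^N$ at $+\infty$.
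\end{theorem}

Near the end of the saddle-focus range, even unstable kinks are ruled out.

\begin{theorem}\label{none}
There is $\delta>0$ such that \eqref{sh} has no kink if $|\beta-\sqrt8|<\delta$.
\end{theorem}

\begin{remark}
We add some comments on these statements.
\begin{enumerate}[\textbullet]
\item No symmetry or shape is assumed in Theorem \ref{main} ii) or in Theorem \ref{none}.
\item For every $\beta<\beta^*$ there are infinitely many stable kinks, infinitely many stable pulses, and uncountably many bounded stable solutions that are not translates of one another.
\item The bound $\beta^*>2$ comes from an explicit function that can be checked by hand. No step is computer-assisted.
\item We do not decide the case $\beta=\beta^*$, nor for which $\beta$ between $\beta^*$ and $\sqrt8-\delta$ there are unstable kinks. The number $\delta$ is not explicit.
\end{enumerate}
\end{remark}

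\begin{remark}
For $\mu>1$ the classical equation $(1+\partial_s^2)^2U+U^3-\mu U=0$ reduces to \eqref{sh} with $\beta=2/\sqrt{\mu-1}$, and its uniform phases are stable for $\mu>3/2$. Theorem A gives walls for $\mu$ larger than about $5.7$. By Theorem \ref{main} there is $\mu^*\in(3/2,2)$ such that stable walls exist for $\mu>\mu^*$ and do not exist for $1<\mu<\mu^*$. For $\mu$ slightly above $3/2$ there are two stable phases and no stationary wall between them.
\end{remark}

Several of our tools come from earlier work. The reduction of a monotone piece of a solution to a second order equation goes back to Peletier and Troy \cite{PT}. Van den Berg and Vandervorst \cite{vdBV} derived from it the twist property and the generating function, which we rederive in Lemmas \ref{lap} and \ref{force}. This structure was used to force periodic and chaotic solutions in \cite{GVV,vdBL}. Supersolutions of monotone recurrence relations are due to Angenent \cite{A}. Theorem \ref{multi} is in the spirit of the multitransition minimizers of \cite{KKV,B}. The invariant tori behind Theorem \ref{none} are those of the stability theory at the $1:-1$ resonance \cite{So,LM}. The main new points are the use of barriers in place of global minimization, their monotonicity in $\beta$, the explicit barrier, and Proposition \ref{shape}, which shows that every stable kink falls within the reach of the comparison argument.

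\section{On the oscillation of the solutions and some preliminary estimates}\label{sec2}

From now on we write $u(x)=w(2^{-1/4}x)$ and $k=\beta/\sqrt2$. Then \eqref{sh} becomes
\begin{equation}\label{eq}
u''''+ku''+f(u)=0,\qquad h(t)=\tfrac12(t^2-1),\quad F=\tfrac12h^2,\quad f(t)=F'(t)=t\,h(t),
\end{equation}
and $\beta=\sqrt8$ corresponds to $k=2$. Stability means that
\[
Q(\phi)=\int_\R\big(\phi''^2-k\phi'^2+f'(u)\phi^2\big)dx\ge0\quad\forall\,\phi\in H^2(\R).
\]
For any function $v$ we put
\[
\E_k[v]=v'v'''-\tfrac12v''^2+\tfrac k2v'^2+F(v),\qquad\text{so that}\quad \E_k[v]'=v'\,(v''''+kv''+f(v)).
\]
Kinks have zero energy $\E_k$, because their derivatives tend to zero by interpolation. At a critical point where $\E_k[v]=0$ we have $|v''|=|h(v)|$.

On an interval where $v'\neq0$, the \emph{profile} $\rho$ of $v$ is defined by $\rho(v(x))=|v'(x)|^{3/2}$. Differentiation gives
\begin{equation}\label{rho}
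\begin{gathered}
\rho'=\tfrac32\rho^{-1/3}v'',\qquad \rho''+g(t,\rho)=\tfrac32\rho^{-5/3}\E_k[v],\\
g(t,\rho)=\tfrac34k\rho^{-1/3}+\tfrac32F(t)\rho^{-5/3}.
\end{gathered}
\end{equation}
Two elementary facts will be used repeatedly.
\begin{enumerate}
\item[(C)] Let $\rho,\bar\rho$ be continuous on $[b,a]$ and positive inside. Suppose that $\rho''+g(t,\rho)=0$, and that $\bar\rho''+g(t,\bar\rho)\le0$ except at finitely many points where $\bar\rho'$ jumps downwards. If $\rho\le\bar\rho$ at $a$ and $b$, then $\rho\le\bar\rho$ on $[b,a]$. Indeed, $g$ decreases in $\rho$, so $\rho-\bar\rho$ is convex where it is positive.
\item[(T)] If $v,\bar v$ leave the same value $c$ at $x=0$ in the same direction and their profiles satisfy $\rho\le\bar\rho$, then $|v(x)-c|\le|\bar v(x)-c|$ for small $x>0$. Indeed, the time needed to reach a level is the integral of $\rho^{-2/3}$.
\end{enumerate}

A \emph{lap} from $c$ to $c'\ne c$ is a zero energy solution on an interval $[0,L]$ with $u(0)=c$, $u(L)=c'$, $u'(0)=u'(L)=0$ and $u'\ne0$ on $(0,L)$.

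\begin{lemma}\label{lap}
For all $k>0$ and $c\neq c'$ there is exactly one lap from $c$ to $c'$. Its profile is strictly concave, and it has exactly one inflection point in $(0,L)$.
\end{lemma}

\begin{proof}
The profile must solve $\rho''+g(t,\rho)=0$ and vanish at $c$ and $c'$, so uniqueness follows from (C). For existence we argue as in \cite{CRT}. Schauder's theorem gives a positive solution $\rho_\varepsilon$ of $\rho''+g(t,\rho+\varepsilon)=0$ with zero boundary values. By comparison, $0\le\rho_{\varepsilon'}-\rho_\varepsilon\le\varepsilon$ for $\varepsilon'<\varepsilon$. Hence $\rho_\varepsilon$ converges uniformly to a positive, strictly concave solution $\rho$.

By concavity $\rho^{-2/3}$ is integrable, so the solution of $u'=\pm\rho(u)^{2/3}$ goes from $c$ to $c'$ in finite time. It has zero energy, hence solves \eqref{eq}. Since $u''''+ku''$ is bounded, it is smooth up to the ends. The last claim follows from \eqref{rho}.
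\end{proof}

To the lap from $c$ to $c'$ we associate its \emph{force} and its action,
\[
p(c,c')=\operatorname{sign}(c'-c)\,u'''(0),\qquad S(c,c')=\int_0^L\Big(\tfrac12u''^2-\tfrac k2u'^2+F(u)\Big)dx.
\]
For $c=\pm1$ we set $p(c,c)=S(c,c)=0$. Reversing $x$ shows that $S$ is symmetric. If $c'$ and $c''$ lie on the same side of $c$, then the laps from $c'$ to $c$ and from $c$ to $c''$ join into a solution of \eqref{eq} if and only if $p(c,c')+p(c,c'')=0$. Let $\mathcal D$ be the set of pairs $(c,c')$ such that the closed interval between $c$ and $c'$ contains $1$ or $-1$.

\begin{lemma}\label{force}
Let $k>0$.
\begin{enumerate}[i)]
\item $p(c,c')$ increases strictly as $c'$ moves away from $c$. If $c=\pm1$ and $c'\ne c$, then $p(c,c')>0$.
\item $p$ and $S$ are continuous on $\mathcal D$, and the laps depend continuously on their end values. On bounded subsets of $\mathcal D$, the lengths $L$ lie between two positive constants and $|S(c,c')|\le C|c-c'|^2$.
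\item If $v$ is a $C^2$ function that goes from $c$ to $c'$, with $v'=0$ at the ends and $v'\ne0$ inside, then its action is at least $S(c,c')$.
\item If $e=\operatorname{sign}(c-c')\neq0$, then $S(c+\varepsilon e,c')\le S(c,c')-\varepsilon p(c,c')+O(\varepsilon^2)$ as $\varepsilon\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) By (C), the longer lap has the larger profile. The two laps have the same derivatives up to order two at $0$, so (T) orders their forces. Equal forces would give equal initial data, hence equal laps. If $c=\pm1$ then $u''(0)=0$, so $p\ge0$, and $p=0$ would make $u$ constant.

ii) Let $\ell=|c-c'|>0$ and let $d(t)$ be the distance from $t$ to $\{c,c'\}$. Between $c$ and $c'$ we have $F\le C\ell^2$ and $|f|\le C\ell$. For $\lambda^2\ge k$, the function $v=\frac12(c+c')+\frac12\ell\cos\lambda x$ satisfies $\E_k[v]\le F(v)-\frac18\lambda^4\ell^2$, which is negative for large $\lambda$. This bounds $\rho$ from above, by (C). On the other hand, $-\rho''\ge\frac34k(\max\rho)^{-1/3}$ gives $\max\rho\ge C^{-1}\ell^{3/2}$. Using concavity we get
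\begin{equation}\label{bounds}
C^{-1}\ell^{1/2}d\le\rho\le C(\ell d)^{3/4}.
\end{equation}
Hence $C^{-1}\le L\le C$, and interpolation in \eqref{eq} gives $\|u-c\|_{C^4}\le C\ell$. This proves the bound on $S$ and the continuity at $\ell=0$. At the other points, compactness and \eqref{bounds} show that a limit of laps is a lap, and we conclude by uniqueness.

iii) In terms of the profile, the action is $\int(\frac29\rho'^2-\frac k2\rho^{2/3}+F\rho^{-2/3})\,dt$. The integrand is convex in $(\rho,\rho')$, and the Euler-Lagrange equation is $\rho''+g=0$. Let $\rho$ be the profile of the lap and $\tilde\rho$ that of $v$. On $\{d\ge\varepsilon\}$ the difference of the actions is therefore at least the boundary term $\frac49[\rho'(\tilde\rho-\rho)]$. This tends to zero with $\varepsilon$, because $\rho,\tilde\rho=O(d^{3/4})$ and $\rho'=O(d^{-1/3})$.

iv) Apply iii) to $u+\varepsilon e\chi(u)$, where $\chi$ is smooth, equal to $1$ near $c$ and to $0$ near $c'$. The first variation of the action is $e\,u'''(0)=-p(c,c')$.
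\end{proof}

A \emph{pattern} is a nonconstant sequence $\sigma\in\{-1,1\}^\Z$ such that $\sigma_j=(-1)^j$ whenever $\sigma_j\ne\sigma_{j+1}$. To a sequence $y\in[0,\infty)^\Z$ we associate
\[
u_j=\sigma_j+(-1)^jy_j,\qquad \Phi_j(y)=p(u_j,u_{j-1})+p(u_j,u_{j+1}).
\]
We have $u_j\ge u_{j\pm1}$ for even $j$, and both $\sigma_j$ and $\sigma_{j+1}$ lie between $u_j$ and $u_{j+1}$. By Lemma \ref{force}, $\Phi_j$ is continuous, and strictly increasing in $y_{j-1}$ and $y_{j+1}$. We call $y$ a \emph{supersolution} if $\Phi_j(y)\le0$ for all $j$.

A $C^1$ function $v$ on $\R$ is \emph{of type} $\sigma$ if its critical points form an increasing sequence $(m_j)$, with $m_j\to\pm\infty$ as $j\to\pm\infty$, which are maxima for even $j$ and minima for odd $j$, and if its \emph{amplitudes} $y_j=(-1)^j(v(m_j)-\sigma_j)$ are positive. We call $v$ a \emph{barrier} if, in addition, it is bounded and piecewise smooth and
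\begin{enumerate}[\textbullet]
\item $\E_k[v]\le0$ where $v$ is smooth, with equality at the critical points;
\item at each break point $x$ we have $v'(x)\neq0$ and $v'(x)\big(v''(x^+)-v''(x^-)\big)\le0$.
\end{enumerate}

\begin{lemma}\label{barrier}
The amplitudes of a barrier form a supersolution. A barrier for $k'$, in particular a bounded zero energy solution of type $\sigma$, is a barrier for every $k<k'$.
\end{lemma}

\begin{proof}
By \eqref{rho} and (C), the profile of $v$ between $m_j$ and $m_{j\pm1}$ lies above that of the lap from $u_j$ to $u_{j\pm1}$. The second derivatives at the starting point agree, so (T) gives $p(u_j,u_{j\pm1})\le\mp(-1)^jv'''(m_j)$. Adding the two inequalities we get $\Phi_j\le0$. The second claim follows from $\E_k[v]=\E_{k'}[v]-\frac12(k'-k)v'^2$.
\end{proof}

\begin{proposition}\label{perron}
Let $\sigma$ be a pattern that admits a bounded supersolution. Then there is a least supersolution $y$, and it is the sequence of amplitudes of a bounded, stable, zero energy solution of \eqref{eq} of type $\sigma$.
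\end{proposition}

\begin{proof}
\textsc{Step 1: Supersolutions are positive.}

\noindent If $y_j=0$ and $\Phi_j(y)\le0$, then Lemma \ref{force} i) gives $u_{j\pm1}=u_j$. Hence $y_{j\pm1}=0$ and $\sigma_{j\pm1}=\sigma_j$. By iteration $\sigma$ would be constant.

\step{Step 2: Construction of the solution.}
Let $y$ be the pointwise infimum of all supersolutions. For fixed $j$, choose supersolutions whose $j$-th entries tend to $y_j$. Monotonicity in the neighbouring entries and continuity give $\Phi_j(y)\le0$. So $y$ is a supersolution and $y_j>0$. If $\Phi_j(y)<0$, we could lower $y_j$ slightly and keep a supersolution. Hence $\Phi_j(y)=0$ for all $j$, and the laps join into a solution $u$. It is defined on $\R$ by Lemma \ref{force} ii).

\step{Step 3: The solution is stable.}
For large $n$, let $z=z^n$ minimize $W(z)=\sum_{j=-n-1}^nS(u_j(z),u_{j+1}(z))$ among the sequences with $0\le z_j\le y_j$ for $|j|\le n$ and $z_j=0$ for $|j|>n$. Let $|j|\le n$. By Lemma \ref{force} ii) and iv), $\Phi_j(z)\ge0$ if $z_j>0$, and $\Phi_j(z)\le0$ if $z_j<y_j$.

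If $z_j=y_j$, then $0\le\Phi_j(z)\le\Phi_j(y)=0$, which forces $z_{j\pm1}=y_{j\pm1}$. By iteration we reach $z_{n+1}=y_{n+1}>0$, which is false. So $z_j<y_j$ for $|j|\le n$, and the argument of Step 1 gives $z_j>0$. Therefore $\Phi_j(z)=0$ for $|j|\le n$, and the laps join into a solution $u^n$ on a compact interval. Its interior critical values differ from $\pm1$ by Lemma \ref{force} i), so its interior critical points are nondegenerate.

Let $\phi$ be smooth and supported inside that interval. For small $|\varepsilon|$, the function $u^n+\varepsilon\phi$ has as many critical points as $u^n$, and its amplitudes are admissible in the minimization. By Lemma \ref{force} iii), its action is at least $W(z)$, which is the action of $u^n$. So the second variation at $u^n$ is nonnegative.

Any pointwise limit of the $z^n$ is a supersolution below $y$, hence equals $y$. After translations, $u^n\to u$ locally uniformly, and so $Q\ge0$.
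\end{proof}

\section{On the shape of the stable kinks}\label{sec3}

The following result is the key to the sharpness of the threshold.

\begin{proposition}\label{shape}
Let $1.42\le k<2$ and let $u$ be a stable kink of \eqref{eq}. Then its critical points are nondegenerate and form a bi-infinite sequence. Its local maximum values lie in $(-1,0)\cup(1,\infty)$, and its local minimum values lie in $(-\infty,-1)\cup(0,1)$.
\end{proposition}

\begin{proof}
Since $\pm1$ are saddle-foci, $u'\in H^2(\R)$ and $u$ oscillates infinitely often at both ends. Write $\mathcal L\psi=\psi''''+k\psi''+f'(u)\psi$, so that $\mathcal Lu'=0$.

Suppose that $u'(m)=u''(m)=0$. The function equal to $u'$ on $(-\infty,m)$ and to $0$ elsewhere belongs to $H^2$, and $Q$ vanishes on it. By stability it solves $\mathcal L\phi=0$, so it vanishes identically, a contradiction. Thus the critical points are nondegenerate, the critical values differ from $\pm1$, and $u$ is a concatenation of laps. Since the arguments below apply to $-u$ as well, it suffices to exclude a minimum value $b>1$ and a maximum value $a\in[0,1)$.

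\step{Step 1: An instability criterion.}
For smooth $\psi$ set
\[
\omega=u'\psi'-u''\psi,\qquad D[\psi]=u'\psi'''-u''\psi''+(u'''+ku')\psi'+f(u)\psi.
\]
Then $D[\psi]'=u'\mathcal L\psi$ and, using $\E_k[u]=0$,
\[
D[u']=0,\quad D[1]=f(u),\quad D[u]=uf(u)-2F(u),\quad D[xu']=-4F(u)-ku'^2.
\]
Let $m$ be the only critical point of $u$ in $[x_1,x_2]$, with $x_1<m<x_2$. Suppose that $\omega(x_1)=\omega(x_2)=0$ and $D[\psi](m)=0$, and put $\theta=\psi/u'$. Let $\phi$ be equal to $\psi$ on $[x_1,x_2]$, to $\theta(x_1)u'$ on the left and to $\theta(x_2)u'$ on the right. Since $\theta'=\omega/u'^2$, we have $\phi\in H^2$. Integrating by parts on the three intervals,
\begin{equation}\label{picone}
Q(\phi)=\int_{x_1}^{x_2}\psi\mathcal L\psi\,dx-\Big[\theta D[\psi]\Big]_{x_1}^{x_2}=-\int_{x_1}^{x_2}\frac{\omega\,D[\psi]}{u'^2}\,dx.
\end{equation}
No term arises at $m$, where $D[\psi]$ has a double zero. So $u$ is unstable if $\omega$ and $D[\psi]$ are both negative on $(x_1,x_2)\setminus\{m\}$.

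\step{Step 2: There is no minimum value $b>1$.}
Take $\psi=1+\tau xu'$ with $\tau=b/(b^2-1)$. Then
\[
\omega=\tau u'^2-u'',\qquad D[\psi]=4F(u)\Big(\frac u{u^2-1}-\frac b{b^2-1}\Big)-\tau ku'^2.
\]
The function $\omega$ is negative at the minimum point $m$ and positive at the two neighbouring inflection points. Let $x_1,x_2$ be its zeros closest to $m$. On $[x_1,x_2]$ we have $u\ge b$, so $D[\psi]<0$ except at $m$. Step 1 applies.

\step{Step 3: There is no maximum value $a\in[\frac13,1)$.}
Take $\psi=-(u+1)+\tau xu'$ with $\tau=\frac12+\frac a{1-a}\ge1$. Then
\[
\omega=(u+1)u''+(\tau-1)u'^2,\qquad D[\psi]=4F(u)\Big(\frac u{1-u}-\frac a{1-a}\Big)-\tau ku'^2.
\]
The function $\omega$ is negative at the maximum point and nonnegative at the neighbouring inflection points. Between its closest zeros we have $u\le a$, and Step 1 applies again.

\step{Step 4: The bound $|u|<2.1$.}
Suppose that $M=\max|u|\ge2.1$. By symmetry we may assume that $u(0)=M$ and $u'''(0)\le0$. Put
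\[
\lambda=\frac{h(M)}M>0.811,\qquad q_0=\frac{M^2(1.04+\lambda)}2>4,\qquad q_2=\frac{1.04-\lambda}{2M^2}<0.026.
\]
The polynomial $R(t)=q_0-1.04\,t+q_2t^2$ is positive on $[0,M^2)$, and $R(M^2)=0$, $R'(M^2)=-\lambda$. Let $v$ solve $v''=vR'(v^2)$, $v(0)=M$, $v'(0)=0$. Then $v'^2=R(v^2)$, $v$ descends to $-M$, $v''(0)=u''(0)$ and $v'''(0)=0$. With $t=v^2$,
\[
\E_k[v]\le\E_2[v]=R(t)(6q_2t-0.04)-\tfrac t2(2q_2t-1.04)^2+\tfrac18(t-1)^2.
\]
The coefficients of $t^3$ and $t^2$ on the right are $4q_2^2\ge0$ and $\frac18-4.2q_2>0$, so this polynomial is convex for $t\ge0$. It equals $\frac18-0.04q_0<0$ at $t=0$ and vanishes at $t=M^2$. Hence $\E_k[v]\le-c(M^2-v^2)$ for some $c>0$.

By (C) and (T), $u\ge v$ for small $x>0$. On the other hand, the formula for $\E_k[v]'$ shows that $v''''+kv''+f(v)>0$ at $0$, so that $u''''(0)<v''''(0)$. As $u'''(0)\le v'''(0)$, we get $u<v$ for small $x>0$, a contradiction.

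\step{Step 5: A lap of $u$ with top $a\ge0$ has its inflection value $c>-\sqrt2$.}
Let $b$ be the bottom of the lap. Write $V=|u'|$, and let $V_0$ be its value at the inflection point. Multiply $\rho''+g=0$ by $\rho'$ and integrate from $c$. Since $0\le2F(u)<2.91$ by Step 4, we find on both sides of $c$
\[
kV(V_0-V)\le u''^2\le(kV_0^2+2.91)(1-V/V_0).
\]
As $|du|=V|dV|/|u''|$, it follows that
\[
a-c\le\frac{\pi V_0}{2\sqrt k},\qquad c-b\ge\frac43\,\frac{V_0^2}{\sqrt{kV_0^2+2.91}}.
\]
If $c\le-\sqrt2$, the first inequality gives $V_0^2\ge8k/\pi^2>0.81k$. For $k\ge1.42$ the second then gives $c-b>0.7$. Thus $b<-2.1$, contrary to Step 4.

\step{Step 6: There is no maximum value $a\in[0,\frac13)$.}
Let $x_1<x_2$ be the neighbouring inflection points, $c_i=u(x_i)$ and $V_i=|u'(x_i)|$. Let $\phi$ be equal to $1$ on $[x_1,x_2]$, to $u'/u'(x_1)$ on the left and to $u'/u'(x_2)$ on the right. Then $\phi\in H^2$, and integration by parts on the two half-lines gives
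\[
Q(\phi)=\int_{x_1}^{x_2}f'(u)\,dx+\sum_{i=1}^2\frac{f(c_i)}{V_i}=\sum_{i=1}^2\Big(\int_{c_i}^af'(t)\chi_i(t)\,dt+\frac{f(a)}{V_i}\Big).
\]
Here $\chi_i=\rho_i^{-2/3}-1/V_i$, and $\rho_i$ is the profile of the lap through $x_i$. Since $\rho_i$ is strictly concave with its maximum at $c_i$, we have $\chi_i''>0$ and $\chi_i(t)=\int_{c_i}^t(t-r)\chi_i''(r)\,dr$. Moreover,
\[
\int_r^af'(t)(t-r)\,dt=\tfrac18(r-a)^2\big(r^2+2ar+3a^2-2\big)<0\quad\text{for }-\sqrt2<r<a.
\]
Indeed, the last factor is convex in $r$, nonpositive at $-\sqrt2$ and negative at $a$. By Step 5 and Fubini's theorem, $\int_{c_i}^af'\chi_i\,dt<0$. Since $f(a)\le0$, we get $Q(\phi)<0$, a contradiction.
\end{proof}

\section{On the threshold: Proof of Theorem \ref{main}}\label{sec4}

Let $\sigma^0$ be the pattern with $\sigma^0_j=-1$ for $j<0$ and $\sigma^0_j=1$ for $j\ge0$. Let $\mathcal K$ be the set of $k>0$ for which $\sigma^0$ admits a supersolution that tends to zero as $j\to\pm\infty$.

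For $k\in\mathcal K$, Proposition \ref{perron} yields a stable kink $u^k$ of type $\sigma^0$. The reflection $y_j\mapsto y_{-1-j}$ preserves supersolutions, so the least one is symmetric. By the uniqueness of laps, $u^k$ is odd after a translation. By Lemma \ref{barrier}, $k'\in\mathcal K$ implies $(0,k']\subset\mathcal K$, and for $k<k'$ the amplitudes of $u^k$ do not exceed those of $u^{k'}$.

We shall build barriers from damped oscillators. If
\begin{equation}\label{osc}
v''+\gamma(x)v'+h(v)=0,
\end{equation}
then $v'''=-(\gamma'+v)v'-\gamma v''$, and substitution gives
\begin{equation}\label{ric}
\E_k[v]=\tfrac12v'^2\big(\gamma^2+k-2v-2\gamma'\big).
\end{equation}
Furthermore, $\Lambda=v'^2+(v-1)^2+\frac13(v-1)^3$ satisfies $\Lambda'=-2\gamma v'^2$.

\step{Step 1: The value $k=1.42$ belongs to $\mathcal K$.}
We construct an odd barrier $v$. All the decimals in the equalities below are exact. Let
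\[
P(r)=0.96+1.2r-0.44r^2-0.44r^3.
\]
On $[-0.7,1.2]$ this polynomial first increases and then decreases, with $P(-0.7)=0.05532$ and $P(1.2)>1$. So it is positive there. Define
\[
v=1.4-r^2,\qquad r'=-\tfrac12\sqrt{P(r)},\qquad r(0)=\sqrt{1.4},
\]
up to the time $x_1$ at which $r=-0.7$. Then $v$ rises from $0$ to $1.4$ and descends to $0.91$, and
\[
v'=r\sqrt P,\qquad v''=-\tfrac12(0.96+1.8r-0.88r^2-1.1r^3),\qquad v'''=\tfrac18\sqrt P\,(3P'+rP'').
\]
Expanding, we find $8\E_k[v]=r^2A(r)$, where
\[
A(r)=-0.5328-0.048r+2.4912r^2+0.0176r^3-3.906r^4+r^6.
\]
On $[-0.7,1.2]$ the odd part of $A$ is at most $0.0336$. Therefore
\[
A(r)\le r^6-3.9r^4+2.64r^2-0.496=(r^2-0.4)^2(r^2-3.1)\le0.
\]
Also $v''(0^+)=-\frac12(0.26\sqrt{1.4}-0.272)<0$, so the odd extension of $v$ has an admissible break point at $0$.

For $x\ge x_1$ we continue $v$, in a $C^1$ way, as the solution of \eqref{osc} with
\[
\gamma=\frac v{\sqrt2}+\frac{v'}2.
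\]
At $x_1$ we have $v=0.91$, $v'<0$, $v'^2=0.0271068$ and $v''(x_1^-)=0.17695$, while
\[
v''(x_1^+)=-\frac{vv'}{\sqrt2}-\frac{v'^2}2-h(v)>0.1058-0.0136+0.0859>0.17695.
\]
So this break point is admissible too.

Put $z=v-1$ and consider the region where $|z|\le0.2$ and $\Lambda\le0.035$. It contains the data at $x_1$, since $\Lambda(x_1)=0.0349638$. In this region $|z|<0.2$, $z^2+v'^2<0.04$ and $\gamma>0$. Hence $\Lambda$ is nonincreasing, the solution stays in the region, and it converges to $(v,v')=(1,0)$ by LaSalle's principle. This point is a focus of the planar system, so $v$ has infinitely many critical points. At each of them $v''=-h(v)\ne0$, so the maxima are above $1$ and the minima are below $1$. Finally,
\[
\gamma^2+k-2v-2\gamma'=k-\tfrac32+z^2+\sqrt2\,zv'+\tfrac34v'^2\le-0.08+2(z^2+v'^2)<0.
\]
By \eqref{ric}, $v$ is a barrier of type $\sigma^0$ whose amplitudes tend to zero. Lemma \ref{barrier} gives $1.42\in\mathcal K$.

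\step{Step 2: Definition of the threshold.}
By Theorem \ref{none}, whose proof in Section \ref{sec6} is independent of the rest of the paper, the interval $\mathcal K$ omits a neighbourhood of $2$. Thus
\[
1.42\le k^*:=\sup\mathcal K<2,
\]
and $\beta^*=\sqrt2\,k^*$ satisfies $2<\beta^*<\sqrt8$.

\step{Step 3: If $1.42\le k<2$ and there is a stable kink, then $k\in\mathcal K$ and $u^k>0$ on $(0,\infty)$.}
Let $(u_j)$ be the critical values of a stable kink $u$, with the maxima at even $j$. We index them so that $u_{-1}<0$ and $u_j>0$ for all $j\ge0$. The critical values of the solution $-u(-x)$ are $\tilde u_j=-u_{-1-j}$. Let $n$ be the first $j\ge0$ with $\tilde u_j<0$, or $n=\infty$ if there is none. If $n$ is finite, it is odd. Define
\[
\bar u_j=\begin{cases}\min\{u_j,\tilde u_j\}&\text{if }0\le j<n,\ j\text{ even},\\ \max\{u_j,\tilde u_j\}&\text{if }0\le j<n,\ j\text{ odd},\\ u_j&\text{if }j\ge n,\end{cases}
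\]
and $\bar u_{-1-j}=-\bar u_j$ for $j\geq0$. By Proposition \ref{shape}, we have $\bar u_j>1$ for even $j\ge0$ and $0<\bar u_j<1$ for odd $j\ge0$. So these values correspond to a positive sequence $\bar y$ for the pattern $\sigma^0$, and $\bar y_j\to0$.

The formula $\bar u_j=\max\{u_j,\tilde u_j\}$ also holds for $j=-1$, by symmetry, and for $j=n$, because $u_n>0>\tilde u_n$. Therefore, for each $j\ge0$, the value $\bar u_j$ is the $j$-th critical value of one of the two solutions, and $\bar u_{j\pm1}$ are no farther from it than the neighbouring critical values of that solution. By Lemma \ref{force} i), $\Phi_j(\bar y)\le0$. The same holds for $j<0$ by symmetry. Hence $k\in\mathcal K$. The amplitudes of $u^k$ are at most $\bar y$, so $u^k>0$ on $(0,\infty)$.

\step{Step 4: Conclusion.}
Let $0<k<k^*$ and choose $k'\in\mathcal K$ with $k'\ge\max\{k,1.42\}$. Step 3, applied to the stable kink $u^{k'}$, shows that $u^{k'}>0$ on $(0,\infty)$. The odd stable kink $u^k$ has no larger amplitudes, so it has exactly one zero. This proves i).

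For $k^*<k<2$ there is no stable kink, by Step 3. For $k=2$ there is no kink, by Theorem \ref{none}. For $k>2$ every kink is unstable: since $f'(1)=1$ and $1-k+1<0$, the form $Q$ is negative on $\cos x$ times a slowly varying cut-off supported far to the right. This proves ii). \qed

\section{Several transitions below the threshold: The proof of Theorem \ref{multi}}

Fix $k<k'<k^*$ and let $U=u^{k'}$, which is odd and positive on $(0,\infty)$. At its critical points in $(0,\infty)$ we have $U''=-h(U)\ne0$. Hence $\Gamma=-(U''+h(U))/U'$ is smooth on $(0,\infty)$. Since $\E_{k'}[U]=0$, identity \eqref{ric} gives
\[
2\Gamma'=\Gamma^2+k'-2U.
\]
Choose $\gamma_1>0$ and $\varepsilon\in(0,1)$ such that $2-k'<\gamma_1^2\le2-k-4\varepsilon$. As $U\to1$, we have $\Gamma<\gamma_1$ for all large $x$; otherwise this Riccati equation would make $\Gamma$ blow up.

Take a large $X$ with $U'(X)\ne0$. Let $\gamma$ be smooth and nonincreasing on $[X,\infty)$, with $\gamma(X)=\gamma_1$, $\gamma'\ge-\varepsilon$ and $\gamma=0$ for large $x$. Let $v$ be the $C^1$ function that equals $U$ on $[0,X]$ and solves \eqref{osc} on $[X,\infty)$. The break point is admissible, because
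\[
v'(X)\big(v''(X^+)-v''(X^-)\big)=-(\gamma_1-\Gamma(X))\,v'(X)^2\le0.
\]
Since $\Lambda$ is nonincreasing, $|v-1|\le\varepsilon$ on $[X,\infty)$ if $X$ is large enough. Then \eqref{ric} gives $\E_k[v]\le0$ there, with equality at the critical points. The same is true on $[0,X]$, because $k<k'$.

For large $x$, the function $v$ is a nonconstant periodic solution of $v''+h(v)=0$, and is therefore even about each of its critical points. Let $m_0<m_1<\cdots$ be the critical points of $v$. For every large $n$, the even reflection of $v|_{[0,m_n]}$ about $m_n$ is thus smooth at $m_n$. It is a positive bump on $(0,2m_n)$ with exactly $2n+1$ critical points, with maxima above $1$ and minima below $1$.

Given $(n_i)$, we concatenate the bumps with $n_i$ critical points, with alternating signs. If the sequence is finite, we start with $U|_{(-\infty,0]}$ and end with $(-1)^NU|_{[0,\infty)}$. The junctions are smooth because $U$ is odd. The result is a barrier for the pattern $\sigma$ given by the signs of its critical values.

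By Lemma \ref{barrier} and Proposition \ref{perron}, there is a stable solution of type $\sigma$ whose amplitudes do not exceed those of the barrier. So its $j$-th critical value has the sign $\sigma_j$, and its amplitudes tend to zero along the infinite tails, if there are any. This is the required solution. \qed

\section{Nonexistence of kinks near $\sqrt8$: The proof of Theorem \ref{none}}\label{sec6}

We enclose the equilibrium $u=1$ by an invariant torus in the zero energy level.

\step{Step 1: The normal form.}
In the canonical variables $(u,u')$ and $(-u'''-ku',u'')$, equation \eqref{eq} is Hamiltonian, with $H_k=-\E_k$ and $H_k=H_2+\frac12(k-2)u'^2$. For $k=2$, the substitution $u=1-\sqrt2Z$ turns it into
\[
(1+\partial_x^2)^2Z=\nu Z^2-Z^3,\qquad\nu^2=9/2.
\]
We use the known normal form of this equation; see \cite{So} for the general form and \cite{GL,GG} for the coefficient. There are analytic symplectic coordinates $(\xi,\eta)\in\R^2\times\R^2$, centered at the equilibrium, in which
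\[
\pm H_2=\Omega+\tfrac12|\eta|^2+c|\xi|^4+\mathcal R,\qquad\Omega=\xi_1\eta_2-\xi_2\eta_1.
\]
Every monomial of $\mathcal R$ has weight at least five, when $\xi$ has weight one and $\eta$ has weight two. The constant $c$ has the sign of $38\nu^2-27$, in agreement with the amplitude equation $4A''+(\frac{38}9\nu^2-3)|A|^2A=0$ for $Z\approx Ae^{ix}+\bar Ae^{-ix}$. In our case $c>0$.

Put $\xi=\varepsilon X$ and $\eta=\varepsilon^2Y$, and assume that $|k-2|\le\varepsilon^3$. In the variables $(X,Y)$ the Hamiltonian is
\begin{equation}\label{scaled}
\pm\varepsilon^{-3}H_k=\Omega+\varepsilon K+O(\varepsilon^2),\qquad K=\tfrac12|Y|^2+c|X|^4.
\end{equation}
The error estimate holds in every $C^r$ norm on compact sets, uniformly in $k$.

\step{Step 2: Action-angle variables.}
The functions $\Omega$ and $K$ Poisson commute. On $T_\kappa=\{\Omega=0,\ K=\kappa\}$, with $\kappa>0$, the vectors $X$ and $Y$ lie on a common line, and $T_\kappa$ is compact and connected. The Hamiltonian vector field of $K$ has both components along that line, the one of $\Omega$ has both components orthogonal to it, and neither vanishes. So $T_\kappa$ is a regular Liouville torus.

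Near $T_1$ we take action-angle variables $(I_1,I_2,\varphi_1,\varphi_2)$. We may choose $I_1=\Omega$, since $\Omega$ generates a free circle action, and $I_2=\frac1{2\pi}\oint Y\cdot dX$ over a complementary cycle. The scaling $(X,Y)\mapsto(tX,t^2Y)$ multiplies $I_2$ by $t^3$ and $K$ by $t^4$. Hence, with a suitable orientation of the cycle, $K=CI_2^{4/3}$ on $\{I_1=0\}$, with $C>0$.

\step{Step 3: An invariant torus.}
Fix a small compact interval $[I_-,I_+]$ around $I_2(T_1)$. On the zero level of \eqref{scaled} we have
\[
I_1=-\varepsilon CI_2^{4/3}+O(\varepsilon^2),\qquad\varphi_1'=1+O(\varepsilon).
\]
So the shell $\{H_k=0,\ I_-\le I_2\le I_+\}$ is a product of a two-torus and an interval. Taking $\varphi_1$ as time, we get a $2\pi$-periodic Hamiltonian system in $(\varphi_2,I_2)$. Its period map is exact symplectic, and it has the form
\[
(\varphi_2,I_2)\mapsto\Big(\varphi_2+\tfrac{8\pi}3C\varepsilon I_2^{1/3}+O(\varepsilon^2),\ I_2+O(\varepsilon^2)\Big).
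\]
We apply Moser's small twist theorem \cite[Theorem 3]{Mo}. It states that an annulus map $(\varphi,I)\mapsto(\varphi+\varepsilon\alpha(I)+\varepsilon g_1,I+\varepsilon g_2)$, with $\alpha'>0$ and with the intersection property, has an invariant closed curve which is a graph over $\varphi$, provided that $g_1,g_2$ are smaller in a fixed $C^r$ norm than a constant independent of $\varepsilon\in(0,1]$.

Exactness gives the intersection property. Hence, for a fixed small $\varepsilon$ and all $|k-2|\le\varepsilon^3$, there is such a curve in the middle third of the annulus. The orbits through it form an invariant torus that separates the two boundary components of the shell.

\step{Step 4: Conclusion.}
A kink lies on $\{H_k=0\}$, and $K\to0$ along it as $x\to+\infty$. Going backwards, it must leave the compact set $\{K\le2\}$, which is a small neighbourhood of the equilibrium $u=1$. Since $\Omega=O(\varepsilon)$ on $\{H_k=0,\ K\le2\}$, the orbit contains an arc that crosses the shell from one boundary component to the other. This arc would cross the invariant torus, which is impossible. Therefore there is no kink for $|k-2|\le\varepsilon^3$. \qed

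\end{document}
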